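\documentclass{amsart}
\usepackage{amsmath,amssymb,url}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem*{theorem*}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{question}[theorem]{\bf Question}

\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}

\title{A Grid Theorem for Knot Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed planar curve is a projection of any prescribed knot once it has two large families of disjoint subarcs, with every arc of the first crossing every arc of the second. Thus a condition on the Gauss word alone guarantees universality. This answers a question of Even-Zohar, Hass, Linial and Nowik. It follows that for every knot $K$ there is a constant $c$ such that every closed $n$-gon with more than $cn$ crossings is a projection of~$K$.
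\end{abstract}

\maketitle

\section{Introduction}

Forgetting which arc passes over at each crossing turns a knot diagram into a closed curve, and this curve is said to \emph{carry} the knot. Following Even-Zohar, Hass, Linial and Nowik~\cite{EHLN}, we call a family of curves \emph{universal} if each knot is carried by all of its members, with finitely many exceptions. Stars~\cite{Adams}, billiard curves~\cite{KP,EHLN} and potholders~\cite{EHLN} form universal families, each for a reason that depends on its particular shape. The authors of~\cite{EHLN} ask for simple properties of curves that account for universality in general. We establish the most general sufficient condition that they propose.

All curves are generic, so their only singularities are finitely many transverse double points. A \emph{$k$-grid} in a curve consists of subarcs $A_1,\dots,A_k,B_1,\dots,B_k$ with disjoint parameter intervals, such that every $A_i$ crosses every~$B_j$.

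\begin{theorem}\label{main}
For every knot $K$ there is an integer $k$ such that every curve with a $k$-grid carries~$K$.
\end{theorem}

The grid need not look like one. Its arcs may cross themselves and each other any number of times, in any order, and the rest of the curve may run through them in any way. The integer $k$ does not depend on the number of crossings.

\heading{Gauss Words}
The \emph{Gauss word} of a curve lists the crossings in the order in which they are visited, and a \emph{subword} is what remains after some crossings are omitted. A word is \emph{bipartite} if each of its two halves contains every letter once. The following answers Question~7.4 of~\cite{EHLN}.

\begin{corollary}\label{words}
For every knot there is a bipartite word such that every curve containing this subword carries the knot. Hence a family of curves is universal if every bipartite word is a subword of all but finitely many of its members.
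\end{corollary}

Question~7.3 of~\cite{EHLN}, on curves that meet some disk in a large square weave, is a special case.

\heading{Dense Curves}
Grids are forced by a density condition, which gives a Tur\'an-type theorem with a linear threshold.

\begin{corollary}\label{dense}
For every knot $K$ there is a constant $c$ with the following property. If a curve is cut into $n$ arcs and more than $cn$ pairs of them cross, then it carries~$K$. In particular, every closed $n$-gon with more than $cn$ crossings carries~$K$.
\end{corollary}

Linear order is best possible. For odd $n\geq5$, the star polygon joining every second vertex of a regular $n$-gon has $n$ crossings and carries only two-strand torus knots.

\heading{Earlier Work}
Taniyama~\cite{Tan} determined the curves that carry each knot with at most five crossings, and Takimura~\cite{Tak} did so for~$6_2$. See~\cite{AS} for a recent account. Closest in spirit to Theorem~\ref{main} is the theorem of Medina and Salazar~\cite{MS}, that every large reduced curve carries a large two-strand torus knot, twist knot, or sum of trefoils. Negami's theorem on linear embeddings of complete graphs~\cite{Neg} is an earlier Ramsey-type result that produces an arbitrary knot.

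We use the universality of potholders as an input, and our assignment of heights is adapted from its proof in~\cite{EHLN}. The removal of loops goes back to~\cite{Tan}. In Lemma~\ref{crossed} we draw a nonplanar graph along a family of strings, a device used by Matou\v{s}ek~\cite{Mat}.

\heading{Plan of the Proof}
A crossing change has a predictable effect only if we know how the rest of the curve winds around it. This winding is unbounded, so Ramsey's theorem does not control it directly. Sections~\ref{sec:layers} and~\ref{sec:frames} produce $K$ when many passes of the curve are homotopically parallel. Section~\ref{sec:meanders} deduces the theorem for grids formed by two simple arcs.

In Section~\ref{sec:systems} we show that otherwise two arcs spiral around each other in an annulus that is crossed by many others. Section~\ref{sec:collars} examines a minimal such annulus. If the curve spirals there in both directions, we can steer it to form~$K$. The remaining case yields a new grid in a region where winding numbers are bounded, and for this grid the remaining case cannot occur again.

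We do not prove the converse of Corollary~\ref{words}. See Section~\ref{sec:questions}.

\section{Layers}\label{sec:layers}

Fix a knot $K$ and an oriented curve $C$ in~$S^2$. A curve carries $K$ if and only if it carries the mirror image, so we do not distinguish between the two. We use Ramsey's theorem and its product version freely. ``Large'' means large in terms of $K$ and of the size of the structure sought, never in terms of~$C$. The \emph{annulus between} two disjoint compact connected polyhedra is the component of their complement that is adjacent to both. Algebraic intersection numbers are written $\alpha\cdot\alpha'$.

Deleting a loop of $C$, from one visit of a crossing to the other, cannot create new knots. Indeed, the loop can be restored as a descending arc above everything else. A \emph{subcurve} is the result of repeated deletions. A \emph{route} is obtained in the same way from a subpath of~$C$, whose parameter interval is the \emph{span} of the route. A \emph{strand} is a simple route. Every subpath with distinct endpoints gives a strand with the same endpoints. Routes are \emph{independent} if their spans do not overlap. Independent routes lie on a common subcurve, and their interiors meet transversally.

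A \emph{potholder} consists of two simple zigzags that join opposite corners of a rectangle, one through an odd number of rows and the other through an odd number of columns. Every knot has a potholder diagram~\cite[Theorem~1.1]{EHLN}. We need to choose which rows do the work.

\begin{lemma}\label{rows}
There are $m$ and an odd $q_0$, depending only on $K$, with the following property. For every odd $S$ and every $m$-element set $T\subseteq\{1,\dots,S\}$, the knot $K$ has a potholder diagram with $S$ rows and $q_0$ columns in which the rows outside $T$ pass under all columns. It also has one in which they pass over all columns.
\end{lemma}

\begin{proof}
Take a potholder diagram of $K$, with $q_0$ columns. Place the columns in the $xy$-plane, and tilt the rows so that $y$ is strictly monotone along their zigzag. This zigzag pierces the plane at points $u_1,\dots,u_m$. Between consecutive piercings it is a monotone arc on one side of the plane, and any two such arcs are isotopic within their slab of $y$-values. So we may replace it by a monotone zigzag with $S$ rows, with the points $u_j$ on the rows in~$T$.

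Each other row is then entirely over or entirely under the columns. Its ends lie on the outer face, so both choices give the same knot as a detour through that face.
\end{proof}

Suppose that a subcurve is cut at simple points $z_0,\dots,z_{q+1}$, with $q$ odd, into simple arcs $V_j$ from $z_j$ to $z_{j+1}$, for $0\le j\le q$, and a path $H$ from $z_{q+1}$ to~$z_0$. In $S^2\times\R$, put $V_j$ at height $(-1)^{j+1}(j+2)$, let $H$ descend strictly from $1$ to $-1$, and join the pieces by vertical segments. This \emph{layered knot} is carried by~$C$.

Identify the sphere minus two points with the cylinder $\R\times\R/\Z$, with coordinates $(x,\theta)$, so that $z_j=(j,0)$. Let $\partial_j$ be the circle $x=j+\frac12$.

\begin{lemma}\label{layers}
Suppose that for each $j<q$ the arc $V_j$ misses a curve that is isotopic to $\partial_{j+1}$ in $S^2\setminus\{z_0,\dots,z_{q+1}\}$. Then the layered knot is unchanged if every $V_j$ is replaced by a straight segment, and $H$ by a path homotopic to it in $S^2\setminus\{z_1,\dots,z_q\}$. If $q=q_0$, then some homotopy class gives~$K$.
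\end{lemma}

\begin{proof}
The level of $V_j$ is pierced only by vertical segments over points $z_i$ with $i\geq j+2$. Within this level we move $V_j$ into the disk $x<j+\frac32$, where all simple arcs with given ends are isotopic. The level of $V_q$ is not pierced at all. Between heights $-1$ and $1$ the knot is a braid in which only $H$ moves, and so only its homotopy class matters. Finally, stand the tilted potholder above on the line $\theta=0$, with its columns vertical. It has exactly this form.
\end{proof}

\section{Frames}\label{sec:frames}

A \emph{frame} is a sequence of compact connected sets $Z_1,\dots,Z_n$, its \emph{cells}, such that $Z_i$ meets $Z_j$ exactly when $|i-j|\le1$. We use three kinds. Each has a sequence of \emph{marks}, with one cell between every two consecutive marks.
\begin{itemize}
\item In a \emph{line}, the marks are points on a strand and the cells are its subarcs.
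\item In a \emph{comb}, the marks are points on a simple arc, the \emph{spine}, and an arc called a \emph{tooth} is attached at each. A cell is a subarc of the spine together with the tooth at its first mark.
\item In a \emph{collar}, the marks are disjoint closed curves, not necessarily simple, each separating two fixed connected sets. A cell consists of everything that lies neither before its first mark nor beyond its second.
\end{itemize}
A subset of the marks defines a \emph{subframe}. Each of its cells contains an old cell, and lies in the union of the old cells between its marks. We write $Z_{\le i}$ and $Z_{\geq i}$ for unions of cells. The \emph{ends} of the frame are $Z^-=Z_{\le2}$ and $Z^+=Z_{\geq n-1}$, and its \emph{middle} is $Z_4\cup\dots\cup Z_{n-3}$.

A \emph{sweep} is a simple path that meets every cell and, in one of its two directions, never meets $Z_i$ after $Z_j$ when $j\geq i+2$. This direction is called \emph{rightward}. A path is \emph{swept} if it is a concatenation of sweeps and of paths that miss the frame. Both properties pass to subframes.

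\begin{lemma}\label{sweeps}
Let $u$ and $n$ be given. For every strand $A$, every sufficiently long frame has a subframe with $n$ cells in which either $A$ is swept with fewer than $u$ sweeps, or $A$ has $u$ disjoint subarcs that each meet every cell.
\end{lemma}

\begin{proof}
Consider the cells defined by arbitrary pairs of marks, and write $Z<Z'$ if both marks of $Z$ strictly precede both marks of~$Z'$. By Ramsey's theorem we may assume that $A$ meets all these cells or none. In the second case we are done. In the first, we may assume that whenever $Z<Z'$ the same one of the two is met first, say~$Z$. We may also assume that the following question has the same answer for all $Z<Z'<Z''$. Does $A$ meet $Z$ between its first meetings with $Z'$ and with~$Z''$?

If it does, keep the first $n$ cells, and use the first meetings with later cells to cut out $u$ subarcs. If not, cut $A$ at its first meeting with the last cell, and discard the last two cells. The initial part of $A$ is now a sweep. Repeat with the rest of~$A$. If this happens $u$ times, the second alternative holds.
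\end{proof}

Let $H$ be swept. Trim each sweep to its first and last meetings with the frame, so that it joins $Z^-$ to~$Z^+$. It traverses the annulus between $Z^-$ and $Z^+$ once, and meets the middle only during this traversal. The part of $H$ between two consecutive sweeps either returns to the same end or joins the two ends. In the second case we count it as an additional, \emph{idle} sweep. Collars have no idle sweeps.

For a point $z\notin H$ in the middle, take a path $\alpha$ in the middle from a base point to $z$. Put $\omega_s(z)=s\cdot\alpha$, where the sweep $s$ is oriented rightward. Another choice of $\alpha$ adds the same integer for all~$s$. So the \emph{winding vector} $\omega(z)=(\omega_s(z))_s$ is well defined modulo constant vectors.

\heading{Carriers}
A \emph{carrier} is a route $V$ with disjoint subarcs $v_0,v_1,\dots$, in this order, subject to two conditions. First, $v_j\subseteq Z_{i_j}$, where the indices $i_j$ increase by at least $10$ at each step and stay at distance at least $10$ from $1$ and~$n$. Second, the part of $V$ from $v_{j-1}$ to $v_j$, inclusive, misses $Z_{\geq i_j+3}$.

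Suppose that a route $H$, independent of $V$, crosses $v_{q+1}$ at a point $z_{q+1}$ and later crosses $v_0$ at~$z_0$. Choose simple points $z_j\in v_j$ for $1\le j\le q$. Delete the two loops at $z_{q+1}$ and $z_0$ that contain the rest of the curve, and delete the loops of $V$ between consecutive points~$z_j$. For odd $q$ this gives a layered knot.

The annulus between $Z_{\le i_j}$ and $Z_{\geq i_{j+1}}$ contains none of the points $z_i$. Hence all simple closed curves that separate these two sets are isotopic in the complement of the points. Choose such curves $\partial_j$ to be disjoint, using nested thin neighborhoods of the sets $Z_{\le i_j}$, and choose cylinder coordinates accordingly. By the second condition on a carrier, Lemma~\ref{layers} applies.

Put $M=2m+2$. The next proposition is our main source of knots.

\begin{proposition}\label{parallel}
Let $V$ be a carrier with at least $2mq_0+3$ arcs $v_j$, and let $H$ be an independent swept route. Let $o_j\notin H$ be an endpoint of $v_j$. Let $T$ be a set of $M$ sweeps, each meeting every $v_j$. For $s\in T$, follow $v_j$ from $o_j$, and let $f^-_{j,s}$ and $f^+_{j,s}$ be points just before and just after the first meeting with~$s$. Suppose that
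\begin{enumerate}
\item[(a)] the arc from $o_j$ to $f^-_{j,s}$ always misses the sweeps that precede $s$ on $H$, or always misses those that follow $s$;
\item[(b)] $\omega(o_j)$, $\omega(f^-_{j,s})$ and $\omega(f^+_{j,s})$ do not depend on~$j$.
\end{enumerate}
Then $C$ carries $K$.
\end{proposition}

\begin{proof}
We form a layered knot as above, with $z_{q+1}$ on the first sweep of $T$ and $z_0$ on the last. Remove these two sweeps from~$T$. The number $q$ and the other points are chosen at the end.

\smallskip
\emph{Straightening the sweeps.}
Let $s$ be a sweep and let $g=i_j+5$. The part of $s$ up to its last meeting with $Z_{\le g-2}$, together with $Z_{\le g-2}$, is a connected set. So is the part from its first meeting with $Z_{\geq g+2}$, together with $Z_{\geq g+2}$. These two sets are disjoint and are joined by the rest of~$s$. Hence some curve isotopic to $\partial_j$ meets $s$ exactly once.

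By the bigon criterion~\cite[Section~1.2]{FM}, $s$ is isotopic, relative to its ends and to $z_1,\dots,z_q$, to an arc that meets every $\partial_j$ once. A simple arc across a once-punctured annulus is unique up to twisting along the boundary. So we may take $s$ to be a graph $\theta=\theta_s(x)$ over $\frac12\le x\le q+\frac12$.

The same applies to an idle sweep, which can first be made simple within its complementary disk of the frame. It also applies to each of the two truncated sweeps, if it still passes $z_1,\dots,z_q$. The remaining parts of $H$ are homotopic into the disks $x<\frac12$ and $x>q+\frac12$. Thus $H$ becomes a zigzag of sweeps $1,\dots,S$, with $S$ odd, which we place at decreasing constant heights.

\smallskip
\emph{The view from the side.}
Rotate the circle with coordinate $x$ at the height of sweep $s$ through $-\theta_s(x)$, and interpolate. The sweeps become parallel segments. Cap off each annulus $\{x\}\times\R/\Z\times[-2,2]$ to a sphere. The sweeps meet it in points $a_1,\dots,a_S$, ordered from north to south on the meridian $\theta=0$. The knot is now the plat closure of a spherical braid in which only $V$ moves. It depends only on the homotopy class of the path of $V$ from the south pole to the north pole, in the complement of the~$a_s$.

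For $\omega\in\Z^S$, let $g_\omega$ be the monotone path from north to south whose real angle at the latitude of $a_s$ is $\omega_s+\frac12$. Its class depends only on $\omega$ modulo constants. The vertical segment over $z_j$ has become $g_{\omega(z_j)}$. Indeed, up to a constant, $\omega_s-\omega_{s'}$ is the winding number of the closed curve formed by $s$ and $s'$, and the straightening did not change it. The constants are absorbed in the real lifts of the angles $\theta_s$, which we choose so that $\omega(o_j)=0$.

\smallskip
\emph{The word.}
Let $e_s$ be the unit vectors. For $s\in T$ we have $\omega(f^+_{j,s})=\omega(f^-_{j,s})+\epsilon e_s$ with $\epsilon=\pm1$. Keep $m$ elements of $T$ with the same $\epsilon$, and put $\xi_s=g_{\epsilon e_s}g_0^{-1}$. Then
\begin{equation}\label{letter}
g_{\omega+\epsilon e_s}\,g_\omega^{-1}\simeq\xi_s
\qquad\text{whenever }\omega_1=\dots=\omega_s=0,
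\end{equation}
because the two paths agree south of~$a_s$.

In one of the two potholders of Lemma~\ref{rows}, every column is a path $g_\omega^{\pm1}$ with $\omega=\epsilon\sum_{s\in A}e_s$ and $A\subseteq T$. By~\eqref{letter}, such a $g_\omega$ is a product of at most $m$ letters $\xi_s$, followed by~$g_0$. So $K$ is obtained from $g_0^{-1}$ followed by a word of length $l\le mq_0$ in the letters $\xi_s^{\pm1}$, $s\in T$.

Take $q=2l+1$ and $z_1=o_1$. For the $j$th letter take $z_{2j}=f^{\pm}_{2j,s}$ and $z_{2j+1}=f^{\mp}_{2j+1,s}$. The carrier goes down at $z_{2j}$ and up at $z_{2j+1}$. Under the first alternative in~(a), this contributes $\xi_s^{\pm1}$, by (b) and~\eqref{letter}. The second alternative is symmetric, with loops based at the south pole and with $z_q=o_q$.
\end{proof}

\section{Meanders}\label{sec:meanders}

We first prove the theorem for a grid formed by two strands.

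\begin{proposition}\label{meander}
There is $w=w(K)$ such that $C$ carries $K$ whenever two independent strands have $w$ disjoint subarcs each, with every subarc of the first crossing every subarc of the second.
\end{proposition}

\begin{proof}
Call the strands $H$ and $V$. Delete the two loops that connect them, at the cost of their first and last subarcs. The curve is now the meander $H\cup V$.

Keep a large number of subarcs $V_j$ of $V$, and a much larger number of subarcs of~$H$. Shrink each of the latter to a minimal arc that meets all the~$V_j$. Its ends lie on two of the $V_j$, which it meets nowhere else. Many of these minimal arcs join the same two, and are disjoint traversals of the annulus between them. Two traversals that are opposite in the cyclic order cut this annulus into two quadrilaterals. Every other $V_j$ meets both traversals, and so runs across one of the quadrilaterals.

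We obtain a quadrilateral $Q$ with many arcs of $H$ from left to right and many arcs of $V$ from top to bottom. Shrink $Q$ so that it misses the two common endpoints of $H$ and~$V$, and has boundary transverse to the curve. If two arcs in $Q$ meet twice, then an innermost bigon is a face, since $H$ and $V$ are simple. Removing it creates no new knots. When no bigons remain, the curve meets some rectangle in a weave, with many horizontal segments of $H$ and many vertical segments of~$V$.

Among $4^l$ parallel segments of a strand there are \emph{records} $e_1,\dots,e_l$. These occur in this order on the strand, are monotone in position, and no segment that precedes $e_i$ on the strand lies between $e_i$ and~$e_l$. To find them, choose the earliest segment, keep the side of it that contains more segments, and repeat. Then take the chosen segments for which the same side was kept.

Take horizontal records $h_1,\dots,h_M$ and many vertical records. Form a comb whose spine runs horizontally just beyond $h_M$, and whose teeth follow the vertical records from the spine to just beyond~$h_1$. The segments of $H$ that meet this comb are sweeps, and $V$ with every tenth tooth is a carrier. Apply Proposition~\ref{parallel}, with $o_j$ on the spine and $T=\{h_1,\dots,h_M\}$.
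\end{proof}

\emph{From here to the end of Section~\ref{sec:collars}, we assume that $C$ does not carry $K$.} Then no two independent strands form a $w$-grid. We draw two conclusions.

A \emph{cycle} formed by two independent strands is a closed curve made of one subarc of each. These subarcs are its \emph{sides}. A cycle in an annulus is \emph{essential} if it is not null-homotopic there. It then separates the two boundaries.

\begin{lemma}\label{twist}
For every $n$ there is $\beta(n)$ with the following property. Let a strand $s$ traverse an annulus $U$, and let $s'$ be an independent strand in $U$. Suppose that they do not form $n$ disjoint essential cycles in~$U$. Then $|s\cdot s'|\le\beta(n)$. If $s'$ also traverses $U$, and both are oriented in the same direction, then $|s\cdot\alpha-s'\cdot\alpha|\le\beta(n)$ for every path $\alpha$ in~$U$.
\end{lemma}

\begin{proof}
The lifts of $s$ cut the universal cover of $U$ into sheets, and $s\cdot\alpha$ is the net number of sheets crossed by a lift of~$\alpha$. So it suffices to bound the number of lifts of $s$ that meet one lift of~$s'$.

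Suppose that there are many, and choose a crossing with each. Many of these points $x_1,x_2,\dots$ occur in monotone order on both strands. By Ramsey's theorem we may assume that, for $a<b<c<d$, whether $s[x_a,x_b]$ meets $s'[x_c,x_d]$ does not depend on the indices, and likewise with $s$ and $s'$ exchanged. A positive answer would give a $w$-grid. Hence the cycles between $x_{2i-1}$ and $x_{2i}$ are disjoint. They are essential, since the points lie on different lifts of~$s$.
\end{proof}

\begin{lemma}\label{few}
There is $t=t(K)$ with the following property. Let strands $V,V'$ form $t$ disjoint cycles, and let $A$ be one of them or a strand independent of both. Then $A$ does not have $t$ disjoint subarcs that each meet all the cycles.
\end{lemma}

\begin{proof}
Consider only $2w$ of the cycles. If $A$ is independent, each subarc meets $w$ of their sides on $V$ or $w$ of their sides on $V'$. For large $t$, some $w$ subarcs meet the same $w$ sides, and this is a $w$-grid. If $A=V$, at most two subarcs meet a given side on $V$, so all but $4w$ of them meet all the sides on~$V'$.
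\end{proof}

\section{Systems}\label{sec:systems}

A \emph{system} of size $N$ consists of $N$ points in order along $C$, together with a route $\pi_{ab}$ from the $a$th point to the $b$th for all $a<b$. Each route is required to be a concatenation of at most four strands. A subset of the points defines a \emph{subsystem}, which we index anew. The \emph{path} of a system is the route $\pi_{12}\pi_{23}\cdots$. A system \emph{meets} a set if all its routes do.

Two independent systems $(\pi_{ab})$ and $(\pi'_{cd})$ are \emph{crossed} if there are strands $r_a$ and $r'_c$ such that $r_a$ is a subarc of every $\pi_{ab}$, $r'_c$ is a subarc of every $\pi'_{cd}$, and every $r_a$ crosses every~$r'_c$. They are \emph{crossed in $\Omega$} if all these strands lie in the set~$\Omega$.

\begin{lemma}\label{crossed}
If $C$ has a sufficiently large grid, then it has two large crossed systems whose routes consist of two strands each.
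\end{lemma}

\begin{proof}
Choose a crossing of each $A_a$ with each $B_b$, and join the initial points of $A_a$ and $B_b$ to it by strands. These two strands are the halves of the edge $ab$ in a drawing of~$K_{k,k}$. By the Hanani--Tutte theorem~\cite{Tut}, every drawing of $K_{3,3}$ has two nonadjacent edges that meet. By Ramsey's theorem, and after possibly reversing the order of the indices $b$, we may assume that a specified half of the edge $aa$ meets a specified half of the edge $a'a'$ whenever $a<a'$.

This gives two large families of independent strands, with all strands of one crossing all strands of the other. Cut $C$ at the first moment when half of one family has been traversed. Keep that half, and the later members of the other family. In each family let $\pi_{ab}$ be the $a$th strand, followed by a strand from its end to the start of the $b$th.
\end{proof}

\begin{proposition}\label{spiral}
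Let $n$ and $N$ be given, and let two sufficiently large systems be crossed in $\Omega$. Then there are
\begin{itemize}
\item disjoint connected sets $\Lambda$ and $\Lambda'$, both meeting $\Omega$;
\item two strands that form $n$ disjoint essential cycles in the annulus between $\Lambda$ and $\Lambda'$;
\item a subsystem of size $N$, independent of both strands, that meets $\Lambda$ and~$\Lambda'$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a line or a comb.}
Choose a crossing $p_{ac}$ of $r_a$ with $r'_c$. By Ramsey's theorem we may assume that these points occur in monotone order on each strand. Call the subarcs $r_a[p_{ac},p_{ad}]$ and $r'_c[p_{ac},p_{bc}]$ \emph{segments}. A route is \emph{remote} from a segment if its two indices are both smaller, or both larger, than all indices from its own system that occur in the segment. We may assume that whether a remote route meets a segment depends only on the systems they belong to and on the order of the indices.

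If some remote route meets a segment, then consecutive segments of one strand are the cells of a long line. A large subsystem, independent of this strand, meets all of them. Let $v_c$ be the cell that starts at the mark $c$, and let $V$ be the strand.

Otherwise we obtain a comb. Its spine lies on $r_1$, its marks are the points $p_{1c}$ with $c$ even, and its teeth are $v_c=r'_c[p_{1c},p_{ec}]$, where $r_e$ is the last strand of the first system. Cells that are not consecutive are disjoint, because $v_c\subseteq\pi'_{c,c+1}$ and remote routes miss segments. For the same reason the path $V$ of the second system, up to the end of $v_c$, misses all later cells. The subsystem with indices strictly between $1$ and $e$ meets every tooth and misses the spine.

In both cases we have a long frame whose cells meet $\Omega$, and an independent system that meets every~$v_c$. In any subframe, $V$ with well spaced arcs $v_c$ is a carrier.

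\smallskip
\emph{Step 2: sweeps.}
Let $o_c$ be an endpoint of $v_c$. By Ramsey's theorem we may assume that whether $v_c$, starting from $o_c$, meets $\pi_{ab}$ before $\pi_{bd}$ does not depend on $a<b<d$. After discarding half of the marks, it does not depend on $c$ either. Let $H$ consist of the first $M$ routes of the path of the system, and apply Lemma~\ref{sweeps} to each of its at most $4M$ strands.

For a line, take $u=w$. The second alternative of the lemma would give a $w$-grid. For a comb, the second alternative gives a strand with many subarcs, each meeting many teeth $v_c\subseteq r'_c$. This is a line met by a large subsystem of the second system, and its cells meet~$\Omega$. So we take $u$ and the number of teeth as large as the case of a line requires, and reduce to that case. We may now assume that $H$ is swept, with a bounded number of sweeps, in a frame that is still as long as we wish.

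\smallskip
\emph{Step 3: winding.}
Let $\Lambda$ and $\Lambda'$ be the ends of the frame. They are met by the subsystem that follows~$H$. If a sweep forms $n$ disjoint essential cycles between them with the line, the spine or a tooth, we are done. Suppose not. Every point of the middle is reached from a base point on the line or spine along at most two such arcs. So Lemma~\ref{twist} bounds all winding vectors by~$2\beta(n)$.

For each $c$, take from each of the $M$ routes of $H$ the sweep that $v_c$ meets first. By Step~2, these sweeps satisfy condition~(a) of Proposition~\ref{parallel}. By the pigeonhole principle, many marks give the same sweeps and the same vectors in~(b). Then $C$ carries $K$, a contradiction.
\end{proof}

\section{Collars}\label{sec:collars}

The cycles of Proposition~\ref{spiral} lead to a new grid, on which we have more control.

\begin{proposition}\label{collar}
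For every $L$ there are $n$ and $B$ with the following property. Let $N$ be given, and suppose that the conclusion of Proposition~\ref{spiral} holds with $n$ cycles and a sufficiently large system. Then there are a subsystem of size $N$, a connected open set $\Omega'$, and strands $r_{ab},r'_{ab}\subseteq\Omega'$ that are subarcs of $\pi_{ab}$, such that
\begin{enumerate}
\item $r_{ab}$ crosses $r'_{cd}$ whenever $b\le c$;
\item $|\pi_{ab}\cdot\alpha|\le B$ for all $a<b$ and every path $\alpha$ in $\Omega'$;
\item every path from $\Lambda$ to $\Lambda'$ has a subpath $\alpha$ with $|\pi_{12}\cdot\alpha|\geq L$.
\end{enumerate}
\end{proposition}

It is important that $B$ does not depend on $N$.

\begin{proof}
\emph{Step 1: a minimal collar.}
Split the system into two halves. Consider all families of $n$ disjoint essential cycles between $\Lambda$ and $\Lambda'$, formed by two strands that are both independent of the same half. There are finitely many. Choose one, formed by $V$ and $V'$, for which the annulus $U_0$ between the first and last cycles is minimal under inclusion. Keep the corresponding half of the system. Its routes are independent of the other half, and so
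\begin{equation}\tag{$*$}\label{star}
\text{no two strands in its routes form $n$ disjoint essential cycles in $U_0$.}
\end{equation}
Every route meets $\Lambda$ and $\Lambda'$, and hence every cycle.

We will pass to subsystems and subframes several times. Each coloring of the routes has a number of colors bounded in terms of $n$. The number of marks that survive tends to infinity with $n$, independently of~$N$.

\smallskip
\emph{Step 2: winding along one cycle.}
Group the cycles into blocks of $2t+1$ consecutive ones. Let $H$ be the path of a subsystem of size $M+1$, so that $H$ has at most $4M$ strands. Put $n_0=4(4M)^2(2t+1)$. Call a block \emph{good} if the annulus between its first and last cycles contains no endpoint of these strands, and no two of them form $n_0$ disjoint essential cycles there. By~\eqref{star}, at most $(4M)^2n/n_0+8M$ blocks are not good. For large $n$ this is less than half. By Ramsey's theorem we may assume that the good blocks are the same for all~$H$. Their central cycles $\gamma_c$ are the marks of our collar.

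Consider the components of $H$ in the annulus of a good block that meet~$\gamma_c$. They are simple arcs, and by Lemma~\ref{few} there are at most $4Mt$ of them. Let $\alpha$ be a path in~$\gamma_c$. A component with both ends on the same boundary separates the annulus, so its intersection number with $\alpha$ is $0$ or~$\pm1$. The intersection numbers of any two traversals, oriented rightward, differ by at most $\beta(n_0)$. Hence there is an integer $\kappa$, depending on $\alpha$, such that
\begin{equation}\label{local}
|\sigma\cdot\alpha-d(\sigma)\,\kappa|\le B_0:=4Mt\,(\beta(n_0)+1)
\end{equation}
for every subpath $\sigma$ of $H$ with ends outside this annulus. Here $d(\sigma)\in\{0,\pm1\}$ is its net number of rightward traversals. Note that $B_0$ depends only on~$K$.

\smallskip
\emph{Step 3: making the routes alike.}
Each route meets the side of $\gamma_c$ on $V$ or the side on $V'$. We may assume that, for all marks $c$, all routes meet the side $v_c$ on~$V$. By Lemmas~\ref{sweeps} and~\ref{few} we may assume that $V$ is swept with fewer than $t$ sweeps, and then that all the $v_c$ lie on a single sweep. Order the collar along this sweep. With well spaced arcs $v_c$ it is a carrier. Let $o_c$ be an endpoint of $v_c$, and make the order of first meetings uniform, as in Step~2 of Proposition~\ref{spiral}.

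By the same two lemmas, each route is swept in a long subframe, with fewer than $4t$ sweeps. We may assume that the subframe, the number of sweeps and their directions are the same for all routes. The \emph{type} of a sweep is its place in its route. We may also assume that all points of the system lie on the same side of the middle. Then there are as many rightward types as leftward types.

Fix a sweep $s_0$ of the first route, and discard the first point of the system. For any other sweep $s$, and marks $c$ in the middle, put
\[
k_s(c)=\omega_s(o_c)-\omega_{s_0}(o_c).
\]
By~\eqref{star} and Lemma~\ref{twist}, $|k_s(c)|\le\beta(n)$. So we may assume that the function $k_s$ depends only on the type of~$s$. Let $W$ be the sum of the $k_s$ over the rightward types minus the sum over the leftward types. For every route $\pi$, and every path $\alpha$ in the middle from $o_c$ to $o_{c'}$,
\begin{equation}\label{flux}
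\pi\cdot\alpha=W(c')-W(c).
\end{equation}
Finally, pass to a subframe on which $W$ and every difference $k_s-k_{s'}$ is either constant, or monotone with steps of size at least~$3$. Number the remaining marks consecutively. Below we use only marks far from the ends.

\smallskip
\emph{Step 4: switching.}
Pass to the universal cover of the annulus between the ends of the collar, and lift all the points $o_c$ to one sheet of~$s_0$. Let $\ell$ be a lift of a sweep of type~$s$. Its translates cut the cover into sheets, numbered so that $\ell$ separates sheet $-1$ from sheet~$0$. The \emph{position} $\ell(c)$ is the number of the sheet that contains the lift of~$o_c$. Thus $\ell(c)=k_s(c)+\text{const}$, and every integer constant occurs for one lift.

Let $\ell$ and $\ell'$ be lifts of sweeps from independent routes, with $k_s-k_{s'}$ not constant, and suppose that $|\ell(c)-\ell'(c)|\le1$. We claim that they cross between the marks $c-3$ and $c+3$. Each traverses the annulus between these marks once, and its other parts stay away from the cells between $c-1$ and $c+1$. If the two lifted traversals were disjoint, one would lie on a fixed side of the other. But $\ell-\ell'$ has opposite signs at $c-1$ and $c+1$.

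By deleting a loop we can therefore \emph{switch at $c$} from a sweep of type $s$ to the sweep of type $s'$ in any later route. In doing so we may change the position by any of $-1,0,1$.

\smallskip
\emph{Step 5: three cases.}

\smallskip\noindent
{\bf Case 1.} \emph{All differences $k_s-k_{s'}$ are constant.}
Let $H$ consist of the first $M$ routes of the path of the system. Then $\omega(o_c)$ does not depend on~$c$. By~\eqref{local}, the winding vectors of the points of $v_c$ differ from it by at most $B_0$ in each coordinate, modulo constants. As in Step~3 of Proposition~\ref{spiral}, the pigeonhole principle and Proposition~\ref{parallel} show that $C$ carries~$K$. So this case does not occur.

\smallskip\noindent
{\bf Case 2.} \emph{$W$ is constant, but some difference is not.}
Say that $s$ is \emph{steeper} than $s'$ if $k_s-k_{s'}$ increases. Since $W$ is constant and not all types are equally steep, some rightward type $s_1$ is steeper than some leftward type $s_2$, and some rightward type $s_3$ is less steep than some leftward type~$s_4$. If $s_1$ and $s_3$ are equally steep, take $s_3=s_1$.

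Choose marks $c_0<\dots<c_{q_0+1}$ at intervals of $100$. Use the arcs $v_{c_j}$ for the carrier, and put $z_j=o_{c_j}$ for $1\le j\le q_0$. In each gap between $c_j$ and $c_{j+1}$ fix three \emph{stations}, at the marks $c_j+30$, $c_j+50$ and $c_j+70$. We build $H$ from pieces of sweeps, switching only at stations.

By the straightening in the proof of Proposition~\ref{parallel}, these pieces pass the points $z_j$ monotonically, up to isotopy. Each inner gap is an annulus. So the homotopy class of $H$ is determined by its \emph{itinerary}. This lists the gaps that $H$ visits and, for each visit to an inner gap, the change of position between entry and exit. Every homotopy class has an itinerary.

We can follow any itinerary. Enter a gap from the left on $s_1$, or enter it from the right on $s_2$ and switch to $s_1$ at the first station. A round trip between the first and third stations, on $s_1$ and $s_2$, raises the position by any of $D-2,\dots,D+2$, where $D>2$ depends only on the gap. Repeated trips thus raise it by any sufficiently large integer. Round trips on $s_3$ and $s_4$ lower it by arbitrarily much, and we pass between $s_1$ and $s_3$ at the second station if they differ. Combining the two gives any desired change. Then leave to the right on $s_1$, or to the left on~$s_2$. The number of switches is bounded in terms of the itinerary and~$\beta(n)$.

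Start $H$ at a crossing of the first route with $v_{c_{q_0+1}}$, and follow the path of the system until it enters the first gap on a sweep of type~$s_1$. End $H$ by following the last two routes, from such a sweep in the first gap to a crossing with~$v_{c_0}$. These two portions have itineraries of size bounded in terms of~$n$. Choose the portion between them so that $H$ has the homotopy class that gives $K$ in Lemma~\ref{layers}. A large system has enough routes for all the switches. So this case does not occur either.

\smallskip\noindent
{\bf Case 3.} \emph{$W$ is strictly monotone.}
Then some difference $k_s-k_{s'}$ is not constant. Fix a central mark $c$, and let $\Omega'$ be the annulus between $\gamma_{c-4}$ and $\gamma_{c+4}$. Let $r_{ab}$ and $r'_{ab}$ be the traversals between $\gamma_{c-3}$ and $\gamma_{c+3}$ by the sweeps of types $s$ and $s'$ in~$\pi_{ab}$. Step~4 gives~(1).

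For~(2), match the rightward sweeps of $\pi_{ab}$ with the leftward ones. By~\eqref{star} and Lemma~\ref{twist}, each pair contributes at most $\beta(n)$. So we can take $B=2t\beta(n)$.

For~(3), choose marks $c'$ and $c''$ with $|W(c'')-W(c')|\geq L+2B_0$. This is possible if $n$ is large in terms of~$L$. A path from $\Lambda$ to $\Lambda'$ has a minimal subpath $\alpha$ that joins $\gamma_{c'}$ to $\gamma_{c''}$. Extend it within these cycles to $o_{c'}$ and $o_{c''}$. Since $d(\pi_{12})=0$, equations~\eqref{local} and~\eqref{flux} give $|\pi_{12}\cdot\alpha|\geq L$.
\end{proof}

We now apply the last two propositions twice.

\begin{theorem*}[\bf\ref{main}]
For every knot $K$ there is an integer $k$ such that every curve with a $k$-grid carries~$K$.
\end{theorem*}

\begin{proof}
Suppose that $C$ has a very large grid and does not carry $K$. Lemma~\ref{crossed} gives crossed systems with two strands in each route. Apply Proposition~\ref{spiral} with $\Omega=S^2$, and Proposition~\ref{collar} with $L=1$. We obtain a set $\Omega'$, a constant $B$ that depends only on $K$, and a system $(\pi_{ab})$ that is as large as we wish.

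Define a new system on its points of odd index by
\[
\tilde\pi_{ab}=\pi_{2a-1,2a}\,\pi_{2a,2b-1}.
\]
These routes have four strands each, and $|\tilde\pi_{ab}\cdot\alpha|\le2B$ for every path $\alpha$ in $\Omega'$. By~(1), the two halves of the new system are crossed in $\Omega'$, through the strands $r_{2a-1,2a}$ and $r'_{2c-1,2c}$.

Apply the two propositions to these halves, with $\Omega=\Omega'$ and $L=2B+1$. The resulting sets $\Lambda$ and $\Lambda'$ both meet $\Omega'$, so they are joined by a path in~$\Omega'$. By~(3), some subpath $\alpha$ satisfies $|\tilde\pi_{ab}\cdot\alpha|>2B$ for some route. This is a contradiction.
\end{proof}

\section{Consequences}

It remains to find grids under the hypotheses of the two corollaries.

\begin{proof}[Proof of Corollary~\ref{words}]
Take $k$ from Theorem~\ref{main}. List the entries $x_{ij}$ of a $k\times k$ array row by row, and then again column by column. This word is bipartite. In a curve that contains it, let $A_i$ be the subarc that covers row $i$ of the first list, and $B_j$ the subarc that covers column $j$ of the second. Their parameter intervals are disjoint, and they cross at~$x_{ij}$.
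\end{proof}

Marcus and Tardos~\cite{MT} proved that for every permutation matrix $P$ there is $c$ such that every $n\times n$ zero-one matrix with more than $cn$ ones has a submatrix with ones in all the positions of the ones of~$P$.

\begin{proof}[Proof of Corollary~\ref{dense}]
Let $P$ be a $k^2\times k^2$ permutation matrix with a one in each of its $k\times k$ blocks, and a one in its lower left corner. Number the arcs along the curve. Form the matrix with a one at $(i,j)$ whenever $i<j$ and these two arcs cross. It contains~$P$. Because of the corner entry, all the chosen row indices are smaller than all the chosen column indices. The subarcs that cover the $k$ groups of rows and the $k$ groups of columns therefore form a $k$-grid. For a polygon, cut at the vertices and note that two sides cross at most once.
\end{proof}

\section{Questions}\label{sec:questions}

\heading{Characterization}
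The converse of Corollary~\ref{words}, also raised in~\cite{EHLN}, is not settled here. A large grid contains every short bipartite word, so it takes the following form.

\begin{question}
Is there, for every $k$, a knot all of whose diagrams have a $k$-grid?
\end{question}

By Theorem~\ref{main}, a positive answer would mean that a sequence of curves is universal exactly when the size of its largest grid tends to infinity.

A large planar lattice in the underlying graph is no substitute for a grid. In the fence curves of~\cite[Section~6]{EHLN} the crossings come in pairs that bound bigons between oppositely directed arcs, so the knots they carry have matched diagrams. Duzhin and Shkolnikov~\cite{DS} showed that $9_{46}$ has none.

\heading{Efficiency}
Repeated use of Ramsey's theorem makes our value of $k$ enormous.

\begin{question}
Can $k$ in Theorem~\ref{main}, or $c$ in Corollary~\ref{dense}, be bounded by a polynomial in the crossing number of~$K$?
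\end{question}

\end{document}
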